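# Semi-Supervised Inference with Arbitrary Learners: The Price of Reusing Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-supervised estimators gain precision by fitting a predictor to the labeled data, and cross-fitting lets the same labels serve for both training and inference. The resulting confidence intervals are justified only for learners that converge or are otherwise stable. A single split is valid for every learner but wastes labels. We show that this conflict can be avoided up to an exact threshold. Given $n$ labeled observations, $m$ unlabeled observations and an arbitrary bounded learner trained on $k$ labels, we construct an unbiased semi-supervised U-statistic whose studentized version is asymptotically Normal, uniformly over distributions and learners. If $k/n\le (n+m)/(n+2m)$, and in particular if $k\le n/2$, the interval is as short as if the learner had been trained on an additional independent sample. A minimax lower bound shows that no procedure can give this guarantee for a larger training fraction. Beyond the threshold, our upper and lower bounds on the price of reusing labels agree to first order as $k/n\to1$. The upper bound also applies to covariate adjustment in randomized experiments.

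## 1 Introduction

When labels are expensive and covariates are cheap, a good predictor of the label can sharpen an estimate considerably. This idea underlies semi-supervised and prediction-powered inference (Zhang et al., 2019; Angelopoulos et al., 2023). Its attraction is that the predictor need not be trusted: a poor predictor costs precision but does not bias the estimate. If the predictor was trained on other data, the confidence interval remains valid as well.

Often, however, the only labels available for training are those needed for inference. Kim, Wasserman, Balakrishnan and Neykov (2024) study this situation for U-statistics and identify a trade-off between validity and efficiency. Their cross-fit estimator uses every label and is efficient when the learner is consistent, but its Normal approximation depends on how quickly the learner converges. Their single-split estimator is asymptotically Normal for any learner, at the cost of a factor of two in variance. Convergence is hard to verify for a black-box learner, and it can fail even for least squares when the dimension is comparable to the sample size.

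This raises a basic question. With no assumption on the learner, how many labels can be used for training before inference must pay for them? We show that the answer is the fraction $(n+m)/(n+2m)$.

### 1.1 Contributions

- **Validity for every learner.** We combine repeated sample splitting with stacking. The resulting Wald interval has asymptotically exact coverage, with no consistency or stability assumption on the learner and no restriction on $m/n$ (Theorem 1). The number of calls to the learner may grow arbitrarily slowly.
- **No loss up to a threshold.** When $k/n\le(n+m)/(n+2m)$, this interval is as short as that of an oracle who receives the $k$ training labels for free (Corollary 1).
- **Minimax lower bound.** Above the threshold, no estimator and no valid interval can match the oracle for all learners (Theorem 2). In particular, the nominal length of $K$-fold cross-fitting is attainable for all learners if and only if $K\le 2+n/m$.
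- **Stacking as a source of Normality.** The main step shows that optimizing over reweightings of a learner's own subsample fits removes the dependence that makes cross-fitting non-Normal, without increasing the prediction error (Proposition 3).

### 1.2 Related Work

Existing central limit theorems for cross-fitting restrict the learner. Chernozhukov et al. (2018), Kim et al. (2024) and Fava (2025) require it to converge. Zrnic and Candès (2024) require it to concentrate around its mean, building on the stability theory of Bayle et al. (2020). Without such conditions, the correlation between folds can be of first order (Jiang et al., 2022), and non-Normal limits occur (He and Yan, 2026). The closest recent result is that of Fava (2026), who proves a central limit theorem accounting for cross-fold correlation under a locality condition. Sequential fitting gives validity through a martingale argument (Luedtke and van der Laan, 2016; Li and Zhao, 2026), but its variance is governed by the prediction errors at all smaller training sizes. We know of no earlier procedure that is valid for every learner and matches the oracle.

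The efficiency bounds of Kim et al. (2024) and Xu et al. (2025) concern a fixed distribution and do not reflect the difficulty of learning. Mou et al. (2022) capture that difficulty up to constant factors in a related problem. Balakrishnan et al. (2023) study minimax rates given black-box nuisance estimates. Here the constant is the whole question, and the training labels are charged to the procedure.

Several of our ingredients are known. Stacking with an entropy penalty is a form of convex aggregation (van der Laan et al., 2007; Koltchinskii, 2009). Subsampling damps the higher Hoeffding components (Hoeffding, 1948; Su et al., 2026) and bounds the total influence of the observations (Soloff et al., 2024). Our use of Stein's method is in the spirit of Chatterjee (2008), and our variance correction is a discrete analogue of the second-order Stein formula (Bellec and Zhang, 2021). Randomizing a sampling rate to exploit monotonicity resembles the pinning argument of Montanari (2008).

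### 1.3 Outline

Section 2 sets up the problem. Section 3 gives the procedure and the main theorem, and Section 4 presents the three results behind it. Section 5 contains the lower bound, and Section 6 discusses open questions. Proofs are in the supplementary material.

### 1.4 Notation

We write $[n]=\{1,\dots,n\}$ and $S\setminus i=S\setminus\{i\}$. The standard Normal distribution function is $\Phi$, and $z=\Phi^{-1}(1-\alpha/2)$. For a function $f$ of an observation, $\|f\|$ is its standard deviation at a fresh observation, with $f$ held fixed. Kullback–Leibler divergence is denoted by $\mathrm{KL}$.

## 2 Problem Setup and Motivation

We observe i.i.d. pairs $Z_i=(X_i,Y_i)\sim P$ for $i\in[n]$, and independent covariates $X_{n+1},\dots,X_{n+m}\sim P_X$. Put
$$p=\frac{n}{n+m},\qquad q=\frac{m}{n+m}.$$
We allow $m=\infty$. In that case $q=1$, and averages over the unlabeled sample are replaced by integrals under $P_X$.

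The target is $\psi=\mathbb E\,\ell(Y_1,\dots,Y_r)$, where $\ell$ is a symmetric kernel of fixed order $r$ with $|\ell|\le1$. Let $U$ be the classical U-statistic. Define $\ell_1(y)=\mathbb E\,\ell(y,Y_2,\dots,Y_r)$, $\psi_1(x)=\mathbb E\{\ell_1(Y)\mid X=x\}$, and
$$\sigma^2=\mathrm{Var}\,\ell_1(Y),\qquad \sigma_2^2=\mathrm{Var}\,\psi_1(X),\qquad \sigma_1^2=\sigma^2-\sigma_2^2 .$$

A *learner* $\mathcal A$ is any measurable, possibly randomized, map from $k$ labeled pairs to functions of $x$ with values in $[-1,1]$. Its prediction error is
$$R_k=\mathbb E\,\mathcal R\{\mathcal A(Z_1,\dots,Z_k)\},\qquad\text{where}\quad \mathcal R(f)=\mathrm{Var}\{\ell_1(Y)-f(X)\}.$$
The distribution, the kernel and the learner may all change with $n$.

### 2.1 The Oracle Benchmark

For a fixed function $f$, the semi-supervised U-statistic of Kim et al. (2024) is
$$U+rq\Big\{\frac1m\sum_{i>n}f(X_i)-\frac1n\sum_{i\le n}f(X_i)\Big\}.$$
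To first order, $n$ times its variance is $r^2\{p\sigma^2+q\mathcal R(f)\}$. An oracle who trains $\mathcal A$ on $k$ additional independent labels therefore achieves
$$\Lambda_k=r^2\,(p\sigma^2+qR_k).$$
This is also the nominal variance of cross-fitting with training sets of size $k$. If the learner is consistent for $\psi_1$, it reduces to the efficiency bound $r^2(\sigma_1^2+p\sigma_2^2)$.

### 2.2 Failure of Cross-Fitting

Take $m=\infty$, $\ell(y)=y$, $Y=0$, and $X$ uniform on $\{\pm1\}$. Let the learner return $f(x)=x\,\mathrm{sign}(\sum_jX_j)$. The two-fold cross-fit estimator has nominal variance one. Its absolute error, multiplied by $\sqrt n$, converges in distribution to
$$\frac{|G_1|+|G_2|}{\sqrt2}=\max\Big\{\frac{|G_1+G_2|}{\sqrt2},\frac{|G_1-G_2|}{\sqrt2}\Big\},$$
where $G_1,G_2$ are independent standard Normal variables. The limiting coverage is thus $(1-\alpha)^2$. The trouble is that the predictor reacts to an average that fluctuates on the scale $n^{-1/2}$. Our procedure removes all dependence of this kind.

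## 3 Procedure with Stacking

### 3.1 Construction

The procedure uses a validation fold of $n_0=o(n)$ labels. To simplify notation we count these separately from $n$. Taking them out of the $n$ labels changes none of the first-order conclusions.

Choose integer sequences $n_0,B,M\to\infty$ with $\log M=o(n_0)$, and set
$$\rho=k/n,\qquad \beta=\sqrt{\log M},\qquad \varepsilon=(1-\rho)\beta^{-1/4}/4 .$$
Let $\widehat\ell_1(y)$ be the average of $\ell(y,\cdot)$ over all $(r-1)$-subsets of the validation labels. Let $\widehat{\mathcal R}(f)$ be the empirical variance of $\widehat\ell_1(Y)-f(X)$ on the validation fold.

Draw $t$ uniformly from $[\rho+2\varepsilon,\rho+3\varepsilon]$. Then carry out the following steps independently for $b=1,\dots,B$.

1. **Split.** Form $S_b\subset[n]$ by including each index independently with probability $t$.
2. **Fit.** Produce $M$ independent fits $f_1,\dots,f_M$ from $S_b$. For each fit, keep each index of $S_b$ independently with probability $(\rho+\varepsilon)/t$, and run $\mathcal A$ on a uniformly random ordered $k$-tuple of distinct kept indices. If fewer than $k$ are kept, the fit is zero.
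3. **Stack.** Let $\widehat g_b=\sum_a\theta_af_a$, where the probability vector $\theta$ minimizes
$$\widehat{\mathcal R}\Big(\sum_a\theta_af_a\Big)+\beta^{-1}\sum_a\theta_a\log(M\theta_a).$$
4. **Correct.** Let $\Gamma_b$ be the mean of $\widehat g_b$ over the unlabeled sample minus its mean over $[n]\setminus S_b$. Set $\Gamma_b=0$ if $S_b=[n]$.

The estimator is
$$U_{\rm stack}=U+\frac{rq}{B}\sum_{b=1}^B\Gamma_b .$$

To estimate its variance, put $\gamma=t/(1-t)$ and $\chi_i(S)=(\mathbf 1\{i\in S\}-t)/(1-t)$. Let $h_{bi}=0$ for $i\in S_b$. For $i\notin S_b$, let $(1-t)h_{bi}$ be $\widehat g_b(X_i)$ minus the mean of $\widehat g_b$ over $[n]\setminus S_b$. Define
$$\widehat W_i=\widehat\ell_1(Y_i)-U,\qquad \widehat e_i=\frac1B\sum_bh_{bi},\qquad D_{bc}=\frac1{\sqrt n}\sum_{i\le n}h_{bi}\,\chi_i(S_c),$$
$$\widehat\Xi=\frac1{B(B-1)}\sum_{b\ne c}D_{bc}D_{cb}-\frac{\gamma^2}n\sum_{i\le n}\widehat e_i^{\,2}.$$
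The variance estimator is
$$\widehat\Lambda=r^2\Big[\frac1n\sum_{i\le n}\big\{p\widehat W_i^2+q(\widehat W_i-\widehat e_i)^2\big\}+q^2\,\widehat\Xi\Big]_+ .$$
The term $\widehat\Xi$ accounts for the reuse of labels.

### 3.2 Validity and Efficiency

Define
$$\kappa_q(\rho)=\max_{j=0,1,2,\dots}(1+qj)\rho^{\,j}.$$

**Theorem 1.** *Fix $r$ and $\bar\rho<1$. The estimator $U_{\rm stack}$ is unbiased. As $n\to\infty$, the following hold uniformly over all distributions $P$, kernels $|\ell|\le1$, sizes $1\le m\le\infty$ and $k\le\bar\rho n$, and learners $\mathcal A$.*

*(i) The variance satisfies*
$$n\,\mathrm{Var}(U_{\rm stack})=\mathbb E\widehat\Lambda+o(1)\le r^2\big\{p\sigma^2+q\,\kappa_q(k/n)\,R_k\big\}+o(1).$$

*(ii) If $\sigma_1^2+p\sigma_2^2\ge c$ for a fixed $c>0$, then*
$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big\{\sqrt n\,(U_{\rm stack}-\psi)\big/\sqrt{\widehat\Lambda}\le x\Big\}-\Phi(x)\Big|\to0 .$$

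The condition in (ii) says only that the efficiency bound does not vanish. Since $1+qj\le(1+q)^j$, with equality at $j=1$, we have $\kappa_q(\rho)=1$ exactly when $\rho\le1/(1+q)$. Jensen's inequality then gives the following.

**Corollary 1.** *In the setting of Theorem 1(ii), suppose that $k/n\le(n+m)/(n+2m)$. Then the interval $U_{\rm stack}\pm z(\widehat\Lambda/n)^{1/2}$ has coverage $1-\alpha+o(1)$ and expected length at most $2z\{(\Lambda_k+o(1))/n\}^{1/2}$.*

Thus half of the labels can always be used for training at no cost. For comparison, with $m=\infty$ and $k=n/2$, a single split has variance $2\Lambda_k$.

**Remark 1 (several learners).** If each fit first picks a learner uniformly from a library of fixed size, then $R_k$ can be replaced by the smallest prediction error in the library. The only change in the proof is in (9), where one conditions the reference law on the best learner, at a cost $O(1/\beta)$. With the zero predictor in the library, the interval of Corollary 1 is asymptotically no longer than the classical one.

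**Remark 2 (unbounded kernels).** Suppose only that $\mathbb E|\ell|^{2+\upsilon}$, for some $\upsilon>0$, and the mean squared prediction error of the learner are uniformly bounded. Clip the kernel and the learner at $\pm L$, run the procedure, and add back the U-statistic of the clipped-off part. That term has variance $O(L^{-\upsilon}/n)$, and clipping raises the root mean squared prediction error by $O(L^{-\upsilon/2})$ at most. Letting $L\to\infty$ slowly gives Theorem 1 with $R_k$ replaced by the mean squared prediction error.

### 3.3 Example: Randomized Experiments

Let $A$ be a binary treatment with known propensity $\pi(X)$ bounded away from zero and one, and let $Y$ be bounded. Put $H=(A-\pi(X))/\{\pi(X)(1-\pi(X))\}$. The average treatment effect is the mean of $HY$. From bounded fitted outcome regressions $\widehat\mu_0,\widehat\mu_1$, form
$$f(X,A)=H\{(1-\pi(X))\widehat\mu_1(X)+\pi(X)\widehat\mu_0(X)\}.$$
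Then $HY-f$ is the augmented inverse probability weighted score. Every such $f$ has known mean zero, so after rescaling this is the case $r=1$, $m=\infty$. Provided $\mathbb E\,\mathrm{Var}(Y\mid X,A)$ is bounded away from zero, Corollary 1 gives a valid interval for arbitrary outcome learners, no longer than the nominal two-fold cross-fit interval.

## 4 Normality through Tilt Stability

We analyze an idealized version of the procedure. A *rule* assigns to each $S\subset[n]$ a function $g_S$ that depends symmetrically on $(Z_j)_{j\in S}$, has $P_X$-mean zero, and satisfies $|g_S|\le2$. It may depend on $P$ and $t$. Write $\mathbb E_S$ for the average over a Bernoulli$(t)$ subset $S$, with the data and $t$ fixed. Set $W_i=\ell_1(Y_i)-\psi$ and
$$e_i=\mathbb E_S\,g_{S\setminus i}(X_i),\qquad K_{ij}=\mathbb E_S\{g_{S\setminus i}(X_i)\chi_j(S)\},\qquad a_i=W_i-qe_i .$$
Note that $K_{ii}=0$ and $|a_i|\le4$. With all sums over $[n]$, define
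$$T=\frac1{\sqrt n}\sum_ia_i,\qquad \Xi=\frac1n\sum_{i,j}K_{ij}K_{ji},\qquad \tau=\frac1n\sum_ia_i^2+q^2\Xi,\qquad \nu=\frac1n\sum_ie_i^2,$$
$$V=\tau+pq\nu=\frac1n\sum_i\{pW_i^2+q(W_i-e_i)^2\}+q^2\Xi .$$
Here $T$ is the labeled part of the estimation error, and $r^2V$ is the quantity that $\widehat\Lambda$ estimates.

**Proposition 1.** *For every rule and every fixed $t$, $\mathbb ET^2=\mathbb E\tau$ and $\mathbb EV\le p\sigma^2+q\,\kappa_q(t)\,\mathbb E\mathcal R(g_{S\setminus n})$.*

Normality needs more. Let $\xi_1,\dots,\xi_{n-1}$ be independent uniform variables on $[0,1]$. For $w\in[-4,4]^{n-1}$, put
$$S^w=\{j:\xi_j\le t(1+w_j/\sqrt n)\},\qquad S^+=\{j:\xi_j\le t(1+4/\sqrt n)\}.$$
The *tilt instability* of the rule is
$$\Delta=\sup_w\,\mathbb E_\xi\|H_w-H_0\|^2,\qquad\text{where}\quad H_w=\mathbb E_\xi(g_{S^w}\mid S^+).$$
It measures how the rule responds when the inclusion probabilities are changed by $O(n^{-1/2})$.

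**Proposition 2.** *Suppose that $t$ is independent of the data and bounded away from one, and that $\mathbb E\Delta\to0$. Then $(T,\tau,\nu)$ is tight. In every subsequential weak limit, $\tau\ge0$ and $T$ given $(\tau,\nu)$ is $N(0,\tau)$. The same holds if $W_i$ is replaced by any centered function of $Z_i$ bounded by $2$.*

The limiting variance may be random, which is why the theorem concerns the studentized statistic.

It remains to show that stacking is tilt stable. Let $\omega$ record the kept set and the ordered tuple used in one fit from $S$. Let $\mu$ be the law of $\omega$ and $f_\omega$ the fit. For a law $Q$ of $\omega$, put $f_Q=\int f_\omega\,dQ$ and
$$J_\mu(Q)=\mathcal R(f_Q)+\beta^{-1}\mathrm{KL}(Q\|\mu).$$
The *population stacking rule* $g_S$ is the centered version of $f_{Q^*}$, where $Q^*$ minimizes $J_\mu$.

**Proposition 3.** *For the population stacking rule, uniformly as in Theorem 1,*
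$$\mathbb E\Delta\to0,\qquad \mathbb E\mathcal R(g_{S\setminus n})\le R_k+o(1),\qquad \mathbb E\|\widehat g_b-g_{S_b}\|^2\to0 .$$

The reason for the first claim is as follows. The expected optimal value of $J_\mu$ decreases in every inclusion probability, and it is bounded. Hence it is nearly constant on a window of width $O(n^{-1/2})$ around most values of $t$. Every tilt lies between the two ends of this window, and strong convexity turns nearly equal values into nearly equal predictors.

## 5 Minimax Lower Bound

We now show that the threshold is intrinsic. For $\lambda>0$, define
$$x(\lambda)=\frac{\lambda}{e^\lambda-1},\qquad \zeta_q(\lambda)=1-\Big\{\frac{q}{1-x(\lambda)}+\frac{p}{1-e^{-\lambda}}\Big\}^{-1}.$$
In this section, $\rho$, $q$ and $p=1-q$ denote limiting values.

**Theorem 2.** *Let $\ell(y)=y$, $k/n\to\rho\in(0,1)$ and $m/(n+m)\to q\in(0,1]$. For every $\lambda>0$ there are classes $\mathcal P_n$ and a learner such that $\sigma^2\le1$ and $R_k\le e^{-\rho\lambda}+o(1)$ uniformly on $\mathcal P_n$, and the following hold. Every interval $\mathcal C_n$ with $\liminf_n\inf_{P\in\mathcal P_n}\mathbb P(\psi\in\mathcal C_n)\ge1-\alpha$ satisfies*
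$$\liminf_{n\to\infty}\sup_{P\in\mathcal P_n}\sqrt n\,\mathbb E|\mathcal C_n|\ge2z\sqrt{p+q\,\zeta_q(\lambda)} .$$
*Every estimator satisfies $\liminf_n\sup_{P\in\mathcal P_n}n\,\mathbb E(\widehat\psi-\psi)^2\ge p+q\,\zeta_q(\lambda)$.*

The procedure may know both the class and the learner. The learner in the proof simply memorizes the labels of a discrete covariate.

Let $\kappa_q^*(\rho)$ be the smallest constant that can replace $\kappa_q(\rho)$ in the variance bound of Theorem 1, or in the resulting length bound for a valid interval, when any procedure is allowed.

**Corollary 2.** *We have*
$$\sup_{\lambda>0}e^{\rho\lambda}\zeta_q(\lambda)\le\kappa_q^*(\rho)\le\kappa_q(\rho).$$
*In particular, $\kappa_q^*(\rho)=1$ if and only if $\rho\le1/(1+q)$, and $\kappa_q^*(\rho)\sim q/\{e(1-\rho)\}$ as $\rho\to1$.*

For $K$-fold cross-fitting, $\rho=1-1/K$, and the condition becomes $K\le2+n/m$. When unlabeled data are abundant ($q=1$), the bounds are as follows.

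| Number of folds $K$ | 2 | 3 | 5 | 10 |
|---|---|---|---|---|
| Lower bound on $\kappa_1^*$ | 1 | 1.18 | 1.85 | 3.67 |
| Upper bound on $\kappa_1^*$ | 1 | 1.34 | 2.05 | 3.88 |

For example, the nominal variance of ten-fold cross-fitting can be smaller, by a factor of at least 3.67, than what any method can achieve.

## 6 Discussion

Validity for arbitrary learners costs nothing relative to the oracle up to the training fraction $(n+m)/(n+2m)$. Beyond that fraction the oracle is out of reach even for point estimation.

Several questions remain. We do not know the exact value of $\kappa_q^*$ above the threshold. Our Normal approximation is asymptotic, and the stability bound in the proof decays only logarithmically in $M$. We have not obtained the $n^{-1/2}$ Berry–Esseen rate of a single split or studied finite-sample behavior. Finally, the learner may be pretrained on independent data, but it may not be trained on the unlabeled sample used in the correction. Removing this restriction, and treating degenerate kernels, would be natural next steps.

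---

# Supplementary Material

**Organization.** Appendix A contains two technical lemmas. Appendix B proves the results in the order in which they were stated.

**Conventions.** To obtain uniformity, we argue along an arbitrary sequence of distributions, kernels, sizes and learners, with $n$ large. Constants $C$ depend only on $r$, $\bar\rho$ and, where one appears, a test function. A randomized learner is given one seed shared by all calls. Conditioning on that seed, we may assume that the learner is deterministic. Note that $t$ is bounded away from one, so $\gamma\le C$, and that $\varepsilon\to0$ and $\varepsilon\sqrt n\to\infty$.

## A Technical Lemmas

Write $\chi_A=\prod_{j\in A}\chi_j$. The functions $\chi_A$ are an orthogonal basis under $\mathbb E_S$, with $\mathbb E_S\chi_A^2=\gamma^{|A|}$, and $1-\chi_j=\mathbf 1\{j\notin S\}/(1-t)$. Hence every Hilbert-valued set function $H$ satisfies
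$$\sum_A\gamma^{-|A|}\|\mathbb E_S(H\chi_A)\|^2=\mathbb E_S\|H\|^2,\qquad \mathbb E_SH(S\setminus j)=\mathbb E_S\{H(1-\chi_j)\}.\tag{1}$$

**Lemma 1.** *For $A\subset[n-1]$, let $G_A=\mathbb E_S(g_{S\setminus n}\chi_A)$, and define*
$$\eta^2=\sup_{w\in[-4,4]^{n-1}}\Big\{\Big\|\frac1{\sqrt n}\sum_jw_jG_{\{j\}}\Big\|^2+\sum_l\Big\|\frac1{\sqrt n}\sum_{j\ne l}w_jG_{\{j,l\}}\Big\|^2\Big\}.$$
*Then $\eta\le C(\Delta^{1/4}+n^{-1/2})$.*

*Proof.* Fix $w$ and $s\in(0,1]$. Put $v=sw/\sqrt n$ and $v_A=\prod_{j\in A}v_j$. The law of $S^{sw}$ has density $\prod_j(1+v_j\chi_j)$ with respect to that of $S^0$. Therefore
$$\mathbb E_\xi H_{sw}=\sum_Av_AG_A,\qquad \mathbb E_\xi H_{sw}-\mathbb E_\xi(H_{sw}\mid l\notin S^+)=(1+v_l)\sum_{A\not\ni l}v_AG_{A\cup\{l\}}.$$
Apply (1), at the inclusion rate of $S^+$, to $H_{sw}-H_0$. Since $|v_l|\le4s/\sqrt n$ and $\sum_l\|G_{\{l\}}\|^2\le C$, we get
$$\Big\|\sum_{A\ne\emptyset}v_AG_A\Big\|^2+\sum_l\Big\|\sum_{A\ne\emptyset,\ A\not\ni l}v_AG_{A\cup\{l\}}\Big\|^2\le C(\Delta+s^2/n).$$
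By Cauchy–Schwarz, the same expression restricted to $|A|\ge2$ is at most
$$C\Big\{\sum_{|A|\ge2}(2\gamma)^{|A|}v_A^2\Big\}\Big\{\sum_D(1+|D|)(2\gamma)^{-|D|}\|G_D\|^2\Big\}.$$
The first factor is at most $e^y-1-y\le Cs^4$, where $y=2\gamma\sum_jv_j^2\le32\gamma s^2$. The second is bounded by (1). The terms with $|A|=1$ thus give $s\eta\le C(\sqrt\Delta+s/\sqrt n+s^2)$. Since $\Delta\le16$, we may take $s=\Delta^{1/4}/2$, or let $s\downarrow0$ if $\Delta=0$. ∎

**Lemma 2.** *Let $\mu$ be a law on a finite set. Then $J_\mu$ has a unique minimizer $Q^*$. Put $g=f_{Q^*}$ and $L(f)=-2\,\mathrm{Cov}(\ell_1-g,f)$. Then $dQ^*/d\mu\propto e^{-\beta L(f_\omega)}$, $|L(f_\omega)|\le4$, and $\mathrm{KL}(Q^*\|\mu)\le4\beta$. Moreover, for every $Q$,*
$$J_\mu(Q)\ge J_\mu(Q^*)+\|f_Q-g\|^2.\tag{2}$$

*Proof.* The objective is continuous and strictly convex on the simplex of laws $Q\ll\mu$. The entropy term forces the minimizer into the relative interior, and the first-order condition gives the stated density. The bound on $L$ is Cauchy–Schwarz, and the bound on the divergence follows from $J_\mu(Q^*)\le J_\mu(\mu)\le4$. Finally,
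$$\mathcal R(f)=\mathcal R(g)+L(f)-L(g)+\|f-g\|^2.\tag{3}$$
Hence $J_\mu(Q)-J_\mu(Q^*)=\|f_Q-g\|^2+\beta^{-1}\mathrm{KL}(Q\|Q^*)$. ∎

## B Proofs of Main Results

### B.1 Proof of Theorem 1

The function $\widehat g_b$ is independent of the covariates at which it is evaluated in $\Gamma_b$. Thus $\mathbb E\Gamma_b=0$, which proves unbiasedness. From now on $g$ is the population stacking rule, and $\bar g=\mathbb E_Sg_S$.

**Step 1: Reduction of the estimator.** Put $h_i(S)=(1-\chi_i(S))g_S(X_i)$ and
$$\Gamma(S)=\frac1m\sum_{i>n}g_S(X_i)-\frac1n\sum_{i\le n}h_i(S).$$
Since $\Gamma_b$ is invariant to constant shifts, we may center $\widehat g_b$ under $P_X$. Condition on $S_b$ and on everything used to build $\widehat g_b$. The remaining covariates are i.i.d. Using $nq^2/m=pq$ and the concentration of $|S_b|$, we obtain $nq^2\,\mathbb E\Gamma(S_b)^2\le C$ and
$$nq^2\,\mathbb E\{\Gamma_b-\Gamma(S_b)\}^2+\mathbb E\,\frac1n\sum_i\{h_{bi}-h_i(S_b)\}^2\le C\big(\mathbb E\|\widehat g_b-g_{S_b}\|^2+n^{-1}\big).\tag{4}$$
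The right side tends to zero by Proposition 3.

Given the data and $t$, the variables $\Gamma(S_b)$ are i.i.d. Replacing their average by $\mathbb E_S\Gamma(S)$ therefore costs $O(1/B)$ in mean square on this scale. Also $\mathbb E_Sh_i=e_i$, and Hoeffding's decomposition gives $\sqrt n(U-\psi)=rn^{-1/2}\sum_iW_i+o_{L^2}(1)$. Hence
$$\sqrt n\,(U_{\rm stack}-\psi)=r(T+T')+o_{L^2}(1),\qquad T'=\frac{q\sqrt n}m\sum_{i>n}\bar g(X_i),\tag{5}$$
with $T'=0$ if $m=\infty$.

**Step 2: Reduction of the variance estimator.** By (4), $n^{-1}\sum_i(\widehat e_i-e_i)^2\to0$ in $L^1$. The same holds for $\widehat W_i-W_i$, because $n_0\to\infty$.

Let $D(S,S')=n^{-1/2}\sum_ih_i(S)\chi_i(S')$. For $b\ne c$, the set $S_c$ is independent of the data and of split $b$, given $t$. So (4) gives $\mathbb E\{D_{bc}-D(S_b,S_c)\}^2\to0$. Since the $h_i$ are bounded, also $\mathbb ED(S_b,S_c)^4\le C$.

We have $\mathbb E_S(h_i\chi_j)=K_{ij}$ for $j\ne i$, and $\mathbb E_S(h_i\chi_i)=-\gamma e_i$. For independent $S$ and $S'$ it follows that
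$$\mathbb E_{S,S'}\{D(S,S')D(S',S)\}=\Xi+\gamma^2\nu .$$
The average of $D(S_b,S_c)D(S_c,S_b)$ over $b\neq c$ is a U-statistic in the splits, with mean squared deviation $O(1/B)$ from this value. Thus $\mathbb E|\widehat\Lambda-r^2V_+|\to0$.

The variable $V$ is bounded by (1), and its weak limits are nonnegative by Propositions 2 and 3. Therefore
$$\mathbb E|\widehat\Lambda-r^2V|\to0.\tag{6}$$

**Step 3: The unlabeled part.** Write $\nu=\mathbb E_{S,S'}\,n^{-1}\sum_ih_i(S)h_i(S')$. Conditioning on $S$, $S'$ and the observations in $S\cup S'$ shows that $\nu-\|\bar g\|^2\to0$ in $L^2$.

Given the labeled data and $t$, the variable $T'$ is a sum of independent centered terms. Their total variance is $pq\|\bar g\|^2$, and their total third absolute moment is at most $Cq^3n^{3/2}/m^2\le Cn^{-1/2}$. Two facts follow. First, $\mathbb E(T+T')^2=\mathbb EV+o(1)$, by the identity in Proposition 1. Second, the conditional characteristic function of $T'$ at $s$ is $e^{-s^2pq\nu/2}+o_P(1)$.

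Part (i) now follows from (5), (6) and Propositions 1 and 3, since $\kappa_q$ is Lipschitz away from one, uniformly in $q$, and $0\le t-\rho\le3\varepsilon$. Moreover, Proposition 2 shows that every subsequential limit of $(T+T',V)$ has the form $(\sqrt V\,G,V)$, with $G$ standard Normal and independent of $V$.

**Step 4: The variance is bounded below.** Let $W_i'=\psi_1(X_i)-\psi$. The difference $W_i-W_i'$ is centered given $X_i$. Writing $e_i=\mathbb E_Sh_i$ and conditioning as in Step 3 gives $n^{-1}\sum_i(W_i-W_i')e_i\to0$ in $L^2$. With the law of large numbers, this yields
$$V=p\sigma^2+q\sigma_1^2+\frac qn\sum_i(W_i'-e_i)^2+q^2\Xi+o_P(1)\ \ge\ \sigma_1^2+p\sigma_2^2+\tau'+o_P(1),$$
where $\tau'=q^2n^{-1}\sum_i(W_i'-e_i)^2+q^2\Xi$. This is the quantity $\tau$ with $W_i$ replaced by $qW_i'$, so its limits are nonnegative by Proposition 2. Hence $V\ge c$ in every limit. Part (ii) follows from (5), (6) and Step 3. ∎

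### B.2 Proof of Proposition 1

For $i\ne j$, (1) shows that $a_i+qK_{ij}$ does not depend on $Z_j$. Both $a_i$ and $K_{ij}$ are centered given $(Z_l)_{l\ne i}$. Hence
$$\mathbb E(a_ia_j)=-q\,\mathbb E(K_{ij}a_j)=q^2\,\mathbb E(K_{ij}K_{ji}),$$
which gives $\mathbb ET^2=\mathbb E\tau$.

Let $g_S=\sum_{A\subset S}g_{S,A}$ be the Hoeffding decomposition in $(Z_j)_{j\in S}$, and put $g_{S,A}=0$ if $A\not\subset S$. Set $u_{i,A}=\mathbb E_S\,g_{S\setminus i,A}$, so that $e_i=\sum_{A\not\ni i}u_{i,A}(X_i)$. Since $A\subset S$ has probability $t^{|A|}$, Cauchy–Schwarz gives
$$\|u_{i,A}\|^2\le t^{|A|}\,\mathbb E_S\|g_{S\setminus i,A}\|^2.\tag{7}$$

The variable $u_{i,A}(X_i)$ is completely degenerate in the observations indexed by $A\cup\{i\}$. Terms with different index sets are orthogonal, and each index set arises from $|A|+1$ pairs $(i,A)$. With $W=\ell_1-\psi$, it follows that
$$\mathbb ET^2\le\frac1n\sum_i\Big\{\|W-qu_{i,\emptyset}\|^2+q^2\sum_{A\ne\emptyset}(|A|+1)\,\mathbb E\|u_{i,A}\|^2\Big\}.$$
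Also $\mathbb E\nu=n^{-1}\sum_{i,A}\mathbb E\|u_{i,A}\|^2$, and $\|W-qu\|^2+pq\|u\|^2=p\sigma^2+q\|W-u\|^2$ for every $u$. Therefore
$$\mathbb EV\le p\sigma^2+\frac qn\sum_i\Big\{\|W-u_{i,\emptyset}\|^2+\sum_{A\ne\emptyset}(1+q|A|)\,\mathbb E\|u_{i,A}\|^2\Big\}.$$
By Jensen's inequality and (7), the expression in braces is at most
$$\kappa_q(t)\,\mathbb E\Big\{\|W-g_{S\setminus i,\emptyset}\|^2+\sum_{A\ne\emptyset}\|g_{S\setminus i,A}\|^2\Big\}=\kappa_q(t)\,\mathbb E\mathcal R(g_{S\setminus i}).$$
By symmetry, the right side does not depend on $i$. ∎

### B.3 Proof of Proposition 2

We use only that $W_i$ is a centered function of $Z_i$ bounded by $2$. For distinct $i,j,l$, let $K_{ijl}=\mathbb E_S\{g_{S\setminus i}(X_i)\chi_j\chi_l\}$, and set it to zero if two indices coincide. Put $c_j^2=n^{-1}\sum_iK_{ij}^2$ and $d_j^2=n^{-1}\sum_{i,l}K_{ilj}^2$. By (1),
$$\max_i\Big(\sum_jK_{ij}^2+\sum_{j,l}K_{ijl}^2\Big)\le C,\qquad \sum_j(c_j^2+d_j^2)\le C.$$
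In particular, $\tau$ and $\nu$ are bounded and $\mathbb ET^2\le C$, which proves tightness.

For a statistic $F$, let $F^{(j)}$ be obtained by omitting $j$ from all sums and replacing $S$ by $S\setminus j$. It does not depend on $Z_j$. For $i,l\ne j$,
$$e_i^{(j)}=e_i-K_{ij},\qquad a_i^{(j)}=a_i+qK_{ij},\qquad K_{il}^{(j)}=K_{il}-K_{ilj},$$
and $|a_i^{(j)}|\le4$. Write $\partial_jF=F-F^{(j)}$ and $\mathcal DF=n^{-1/2}\sum_ja_j\,\partial_jF$.

**Step 1: Increments.** With $\tau_0=n^{-1}\sum_ia_i^2$, direct expansion gives
$$\begin{aligned}
\partial_jT&=n^{-1/2}\Big(a_j-q\sum_iK_{ij}\Big),\\
\partial_j\tau_0&=\frac{a_j^2}n-\frac{2q}n\sum_ia_iK_{ij}-q^2c_j^2,\\
\partial_j\nu&=\frac{e_j^2}n+\frac2n\sum_ie_iK_{ij}-c_j^2,\\
\partial_j\Xi&=\frac2n\sum_lK_{jl}K_{lj}+\frac2n\sum_{i,l}K_{li}K_{ilj}-\frac1n\sum_{i,l}K_{ilj}K_{lij}.
\end{aligned}$$
The last three are $O(n^{-1}+c_j+d_j)$ by Cauchy–Schwarz. For the first, let $H(S)=n^{-1/2}\sum_{i\notin S}g_S(X_i)/(1-t)$. Then $\mathbb EH^2\le C$ and $\mathbb E_S(H\chi_j)=n^{-1/2}(\sum_iK_{ij}-\gamma e_j)$. Applying (1) to $H$, and writing $\Theta=(\tau,\nu)$, we obtain
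$$\sum_j\mathbb E\{(\partial_jT)^2+|\partial_j\Theta|^2\}\le C.\tag{8}$$

**Step 2: The derivative of $\Theta$ vanishes.** Define
$$b_i=n^{-1/2}\sum_{j\ne i}a_j^{(i)}K_{ij},\qquad b_{il}=n^{-1/2}\sum_{j\ne i}a_j^{(i)}K_{ilj}.$$
Take $i=n$. Then $K_{nj}=G_{\{j\}}(X_n)$ and $K_{nlj}=G_{\{j,l\}}(X_n)$. Neither the functions $G_A$ nor the vector $(a_j^{(n)})_j\in[-4,4]^{n-1}$ depends on $Z_n$. By symmetry and Lemma 1, each $b_i$ is therefore centered given $(Z_l)_{l\ne i}$, and
$$\mathbb E\Big(b_i^2+\sum_lb_{il}^2\Big)\le\mathbb E\eta^2\to0 .$$

Let $\tilde b_i$ and $\tilde b_{il}$ be the same sums with $a_j$ in place of $a_j^{(i)}$. Since $|a_j-a_j^{(i)}|\le|K_{ji}|$, we have $(\tilde b_i-b_i)^2+\sum_l(\tilde b_{il}-b_{il})^2\le Cc_i^2$. Hence $n^{-1}\sum_i(\tilde b_i^2+\sum_l\tilde b_{il}^2)\to0$ in $L^1$.

The first and third terms of $\partial_j\Xi$ are $O(c_j/\sqrt n)$ and $O(d_j^2)$, respectively. So, up to errors $O(n^{-1/2})$, Step 1 gives
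$$\mathcal D\tau_0=-\frac{2q}n\sum_ia_i\tilde b_i,\qquad \mathcal D\nu=\frac2n\sum_ie_i\tilde b_i,\qquad \mathcal D\Xi=\frac2n\sum_{i,l}K_{li}\tilde b_{il}.$$
Cauchy–Schwarz now yields $\mathbb E|\mathcal D\Theta|\to0$.

**Step 3: Stein's identity.** Let $\phi(T,\Theta)$ have bounded derivatives of orders zero to two, and let $\phi_1$ be its derivative in $T$. Since $a_j$ is centered given the other observations, Taylor's theorem and (8) give
$$\mathbb E(T\phi)=n^{-1/2}\sum_j\mathbb E(a_j\,\partial_j\phi)=\mathbb E(\phi_1\,\mathcal DT)+\mathbb E(\nabla_\Theta\phi\cdot\mathcal D\Theta)+O(n^{-1/2}).$$
The second term tends to zero by Step 2. Substituting $a_j=a_j^{(i)}-qK_{ji}$ in the formula for $\partial_jT$ gives
$$\mathcal DT=\tau-qn^{-1/2}\sum_ib_i .$$
The $b_i$ are also conditionally centered, so by (8),
$$\Big|\mathbb E\Big(\phi_1\,n^{-1/2}\sum_ib_i\Big)\Big|=\Big|n^{-1/2}\sum_i\mathbb E(b_i\,\partial_i\phi_1)\Big|\le C(\mathbb E\eta^2)^{1/2}\to0 .$$
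Thus $\mathbb E(T\phi)-\mathbb E(\tau\phi_1)\to0$.

Because $T$ is bounded in $L^2$, every weak limit satisfies $\mathbb E(T\phi)=\mathbb E(\tau\phi_1)$. Take $\phi=e^{\mathrm isT}h(\Theta)$ with $h$ smooth and compactly supported. The conditional characteristic function $\varphi$ of $T$ given $\Theta$ then solves $\varphi'(s)=-s\tau\varphi(s)$ almost surely. Hence $\varphi(s)=e^{-\tau s^2/2}$, and $|\varphi|\le1$ forces $\tau\ge0$. ∎

### B.4 Proof of Proposition 3

Put $\rho'=\rho+\varepsilon$. In Steps 1 to 3, the data are fixed and expectations are over $\xi$ or $t$.

**Step 1: Monotonicity.** For $\mathbf t\in[\rho',1]^{n-1}$, let $S(\mathbf t)=\{j:\xi_j\le t_j\}$. Let $\mu_{\mathbf t}$ be the law of $\omega$ when each $j\in S(\mathbf t)$ is kept with probability $\rho'/t_j$. Let $Q_{\mathbf t}$ minimize $J_{\mu_{\mathbf t}}$, and define
$$g_{\mathbf t}=f_{Q_{\mathbf t}},\qquad F(\mathbf t)=\mathbb E_\xi J_{\mu_{\mathbf t}}(Q_{\mathbf t})\in[0,4].$$

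Suppose that $\mathbf s\le\mathbf t$ coordinatewise. Given $S(\mathbf t)$, the set $S(\mathbf s)$ keeps each element $j$ independently with probability $s_j/t_j$. Hence $\mu_{\mathbf t}=\mathbb E_\xi\{\mu_{\mathbf s}\mid S(\mathbf t)\}$. Let $\bar Q=\mathbb E_\xi\{Q_{\mathbf s}\mid S(\mathbf t)\}$. Convexity of $\mathcal R$ and joint convexity of $\mathrm{KL}$ give
$$J_{\mu_{\mathbf t}}(\bar Q)\le\mathbb E_\xi\{J_{\mu_{\mathbf s}}(Q_{\mathbf s})\mid S(\mathbf t)\}.$$
By (2),
$$\mathbb E_\xi\big\|\mathbb E_\xi\{g_{\mathbf s}\mid S(\mathbf t)\}-g_{\mathbf t}\big\|^2\le F(\mathbf s)-F(\mathbf t).$$
In particular, $F$ is nonincreasing.

**Step 2: Changing the reference law.** Let $t_j=t(1+w_j/\sqrt n)$ with $|w_j|\le4$, so that $S(\mathbf t)=S^w$. On this set, the rule $g_{S^w}$ uses a reference law $\mu$ with keeping probabilities $\rho'/t$. The function $g_{\mathbf t}$ uses the law $\mu'=\mu_{\mathbf t}$, with keeping probabilities $\rho'/t_j$. Let $Q$ and $Q'$ be the two minimizers, and let $\mathsf L=\log(d\mu'/d\mu)$. Adding the two instances of (2) gives
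$$2\|g_{S^w}-g_{\mathbf t}\|^2\le\beta^{-1}(\mathbb E_{Q'}\mathsf L-\mathbb E_Q\mathsf L).$$

Since $1-\rho'/t\ge\varepsilon$, under either reference law $\mathsf L$ is a sum of at most $n$ independent terms, each bounded by $C/(\varepsilon\sqrt n)$. By Hoeffding's lemma, it is sub-Gaussian with variance proxy $C\varepsilon^{-2}$. The identities $\mathbb E_\mu e^{\mathsf L}=\mathbb E_{\mu'}e^{-\mathsf L}=1$ then bound both of its means by $C\varepsilon^{-2}$ in absolute value.

The Donsker–Varadhan inequality and Lemma 2 give
$$|\mathbb E_Q\mathsf L-\mathbb E_\mu\mathsf L|\le C\varepsilon^{-1}\sqrt{\mathrm{KL}(Q\|\mu)}\le C\varepsilon^{-1}\sqrt\beta,$$
and likewise for $Q'$ and $\mu'$. Consequently
$$\|g_{S^w}-g_{\mathbf t}\|^2\le C(\varepsilon^{-1}\beta^{-1/2}+\varepsilon^{-2}\beta^{-1})\le C\beta^{-1/4}.$$

**Step 3: Tilt stability.** Identify scalars with constant vectors, and put $t^\pm=t(1\pm4/\sqrt n)$. Every tilted vector lies between $t^-$ and $t^+$. Steps 1 and 2 therefore give, for every $w$,
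$$\mathbb E_\xi\|H_w-g_{t^+}\|^2\le2\{F(t^-)-F(t^+)\}+C\beta^{-1/4}.$$
Here $g_{t^+}$ does not depend on $w$. Hence
$$\Delta\le C\{F(t-4/\sqrt n)-F(t+4/\sqrt n)+\beta^{-1/4}\}.$$
The function $F$ is monotone with values in $[0,4]$, and $t$ is uniform on an interval of length $\varepsilon$. So the difference has mean at most $32/(\varepsilon\sqrt n)$. This proves $\mathbb E\Delta\to0$.

**Step 4: Prediction error.** By optimality and Jensen's inequality,
$$\mathcal R(g_S)\le J_\mu(\mu)\le\int\mathcal R(f_\omega)\,d\mu .\tag{9}$$
For a fit from $S\setminus n$, the number of kept indices is marginally Binomial$(n-1,\rho')$. It is at least $k$ with probability tending to one, because $\varepsilon\sqrt n\to\infty$. On that event the learner receives $k$ i.i.d. observations. Hence $\mathbb E\mathcal R(g_{S\setminus n})\le R_k+o(1)$.

**Step 5: The computed stack.** Fix $S_b$ and its observations, and let $g$, $L$ and $Q^*$ be as in Lemma 2. Write $f_\theta=\sum_a\theta_af_a$, and let $\theta_a^*\propto e^{-\beta L(f_a)}$. By (3), the stacking objective with $\mathcal R$ in place of $\widehat{\mathcal R}$ equals a constant plus
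$$\|f_\theta-g\|^2+\beta^{-1}\mathrm{KL}(\theta\|\theta^*).$$
Comparing the computed minimizer with $\theta^*$ gives
$$\|\widehat g_b-g\|^2\le\|f_{\theta^*}-g\|^2+2\sup_\theta|\widehat{\mathcal R}(f_\theta)-\mathcal R(f_\theta)|.$$

Let $v_a\in[e^{-8\beta},e^{8\beta}]$ be the value of $dQ^*/d\mu$ at the $a$th fit. Then $f_{\theta^*}-g=\sum_av_a(f_a-g)/\sum_av_a$, and the summands in the numerator are i.i.d. and centered. The first term therefore has mean at most $4e^{24\beta}/M\to0$.

For the second term, replacing $\widehat\ell_1$ by $\ell_1$ costs $O(n_0^{-1/2})$ in mean, uniformly in $\theta$. The remaining error is at most the largest error among the $M^2$ empirical covariances of the bounded functions $\ell_1-f_a$. These functions are independent of the validation fold. Hoeffding's inequality and a union bound give a mean of order $\sqrt{\log M/n_0}\to0$. ∎

### B.5 Proof of Theorem 2

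**The class and the learner.** Let $d=\lfloor n/\lambda\rfloor$. For $y\in\{\pm1\}^d$ and $|u|\le d^{-1/4}$, let $\mathbb P(X=j)\propto1+uy_j$ on $[d]$, and set $Y=y_X$. These distributions form $\mathcal P_n$. The learner returns the observed label on cells that it has seen, and zero elsewhere. Uniformly on $\mathcal P_n$,
$$R_k\le\sum_j\mathbb P(X=j)\{1-\mathbb P(X=j)\}^k=e^{-\rho\lambda}+o(1).$$

**The prior.** Suppose first that $q<1$. Draw $h=(h_1,h_2)$ from $N(0,s^2I_2)$ restricted to $\|h\|_\infty\le d^{1/4}$. Set $u=h_2/\sqrt d$, and let the $y_j$ be i.i.d. with mean $h_1/\sqrt d$. Then
$$\sqrt d\,\psi=d^{-1/2}\sum_jy_j+h_2+o_P(1).$$

Fix $\lambda'>\lambda$, and put $\bar\lambda=\lambda'/p$, $\pi_0=e^{-\lambda'}$ and $\pi_1=1-\pi_0$. Give the statistician independent Poisson numbers $L_j$ and $N_j$ of labeled and unlabeled observations in cell $j$, with means $\lambda'(1+uy_j)$ and $q\bar\lambda(1+uy_j)$. With probability tending to one, these contain i.i.d. samples of sizes $n$ and $m$. It therefore suffices to prove the bounds in this experiment.

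**The posterior.** Given $h$, the observations $(L_j,N_j,y_j\mathbf 1\{L_j>0\})$ are i.i.d. over cells. They come from a smooth two-parameter family with parameter $h/\sqrt d$. At the origin, the score and the information matrix are
$$y_j\mathbf 1\{L_j>0\}\begin{pmatrix}1\\ L_j+N_j-\bar\lambda\end{pmatrix},\qquad \mathcal I=\begin{pmatrix}\pi_1&\lambda'\pi_0\\ \lambda'\pi_0&\bar\lambda\pi_1+\lambda'\pi_0(1-\lambda')\end{pmatrix}.$$
The family is differentiable in quadratic mean. Hence the log likelihood ratio at $h$ is $h^\top\mathsf S_d-h^\top\mathcal Ih/2+o_P(1)$, where the normalized score $\mathsf S_d$ converges to $N(0,\mathcal I)$ (van der Vaart, 1998, Theorem 7.2). By contiguity, the likelihood ratios are uniformly integrable, so this expansion can be integrated against the prior. The posterior of $h$ is thus within $o_P(1)$, in total variation, of a Normal law with covariance $(\mathcal I+s^{-2}I_2)^{-1}$.

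Given $h$ and the data, the labels of cells with $L_j=0$ are independent. By Bayes' rule, their means are
$$d^{-1/2}\{h_1+h_2(N_j-\bar\lambda)\}+O\big((1+N_j)^3d^{-3/2}\big).$$
The fraction of such cells tends to $\pi_0$, and the average of $N_j-\bar\lambda$ over them tends to $-\lambda'$. By the central limit theorem, their contribution to $d^{-1/2}\sum_jy_j$ is conditionally asymptotically $N(\pi_0(h_1-\lambda'h_2),\pi_0)$. The other labels are observed.

Up to a data-dependent shift, the posterior of $\sqrt d\,\psi$ therefore converges weakly, in probability, to $N(0,v)$, where
$$v=\pi_0+\mathbf c^\top(\mathcal I+s^{-2}I_2)^{-1}\mathbf c,\qquad \mathbf c=(\pi_0,\ 1-\lambda'\pi_0)^\top .$$

**The bounds.** An interval of length $|\mathcal C_n|$ has posterior probability at most $2\Phi\{\sqrt d\,|\mathcal C_n|/(2\sqrt v)\}-1+o_P(1)$. Averaging and using concavity gives
$$1-\alpha\le2\Phi\Big(\frac{\sqrt d\,\sup_P\mathbb E|\mathcal C_n|}{2\sqrt v}\Big)-1+o(1).$$
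Hence $\liminf_n\sup_P\sqrt n\,\mathbb E|\mathcal C_n|\ge2z\sqrt{\lambda v}$. Anderson's lemma, applied to truncated squared losses, likewise gives the lower bound $\lambda v$ for the scaled mean squared error.

Now let $s\to\infty$ and $\lambda'\downarrow\lambda$. Write $x=x(\lambda)=\lambda\pi_0/\pi_1$, and note that $\lambda+x=\lambda/\pi_1$. The Schur complement of the first entry of $\mathcal I$ is $\pi_1\{\lambda/p+x(1-\lambda-x)\}$, and $1-\lambda\pi_0-\pi_0x=1-x$. Thus
$$\lambda v\to x+\frac{p(\lambda+x)(1-x)^2}{q\lambda+p(\lambda+x)(1-x)}=p+q\,\zeta_q(\lambda).$$

If $q=1$, fix $h_2=0$. Then $P_X$ is uniform, and the unlabeled sample can be simulated. The same argument with the single parameter $h_1$ gives $\lambda v\to\lambda(\pi_0+\pi_0^2/\pi_1)=x=\zeta_1(\lambda)$. ∎

### B.6 Proof of Corollary 2

The upper bound is Theorem 1. By Theorem 2, any attainable constant $\kappa$ satisfies $p+q\kappa e^{-\rho\lambda}\ge p+q\zeta_q(\lambda)$ for every $\lambda$, which is the lower bound.

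This conclusion is unaffected by the nondegeneracy condition of Theorem 1(ii). Indeed, replace $Y$ by $(1-\delta)Y+\delta\epsilon$, where $\epsilon$ is an independent random sign, and let the learner memorize $(1-\delta)\,\mathrm{sign}(Y)$. The new data can be simulated from the old, $\sigma_1^2=\delta^2>0$, and both sides of the inequality change by $O(\delta)$.

As $\lambda\downarrow0$, we have $\zeta_q(\lambda)=1-\lambda/(1+q)+O(\lambda^2)$. The lower bound is therefore always at least one, and it exceeds one when $\rho>1/(1+q)$.

Finally, $\zeta_q(\lambda)\ge qx(\lambda)/\{1+qx(\lambda)\}$. Taking $\lambda=1/(1-\rho)$ gives $\kappa_q^*(\rho)\ge\{1-o(1)\}\,q/\{e(1-\rho)\}$ as $\rho\to1$. This matches the upper bound $\kappa_q(\rho)\le1+q/\{e\log(1/\rho)\}$. ∎
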